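\documentclass[a4paper]{llncs}
\usepackage{times}
\usepackage{amsmath,amssymb}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\probdef}[3]{\par\medskip\noindent\fbox{\parbox{0.96\linewidth}{\textsc{#1}\\
\textsl{Input:} #2\\ \textsl{Task:} #3}}\par\medskip}

\title{Almost Optimal Algorithms for the Directed $k$-Chinese Postman Problem and for Cycle Packing in Euler Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\begin{document}
\maketitle

\begin{abstract}
The Directed $k$-Chinese Postman Problem asks for $k$ non-empty closed walks of least total weight that together traverse every arc of a digraph. Gutin, Jones, Sheng and Wahlstr\"om (2014) proved that it is fixed-parameter tractable, as is finding $k$ arc-disjoint cycles in an Euler digraph. We solve both problems in time $2^{k^{1+o(1)}}n^{O(1)}$, and show that time $2^{o(k)}n^{O(1)}$ would contradict the Exponential Time Hypothesis. We also answer a question of the same authors: neither problem has a polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.

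The algorithms rest on an almost tight structural bound: an Euler digraph without $k$ arc-disjoint cycles has a line graph of treewidth at most $k^{1+o(1)}$. It follows that the digraph has a feedback arc set of size $k^{2+o(1)}$, which improves the recent $O(k^4)$ bound of Galby, Sharma and van der Steenhoven.
\end{abstract}

\section{Introduction}

In a {\em weighted digraph} every arc $a$ has a non-negative integer weight $\omega(a)$. A lightest closed walk through all arcs can be found in polynomial time \cite{EJ}. We study the version with $k$ walks.

\probdef{Directed $k$-Chinese Postman Problem ($k$-DCPP)}
{An integer $k$ and a connected weighted digraph $G=(V,A)$.}
{Among all families of $k$ non-empty closed walks that together traverse every arc, find one of least total weight.}

\noindent Gutin, Muciaccia and Yeo \cite{GMY} showed that the $k$-DCPP is NP-hard and asked about its complexity for the parameter $k$. The problem is closely tied to cycle packing.

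\probdef{$k$-Arc-Disjoint Cycles in Euler Digraphs ($k$-ADCP-Euler)}
{An integer $k$ and an Euler digraph $D$.}
{Find $k$ arc-disjoint cycles in $D$, or report that there are none.}

Gutin, Jones, Sheng and Wahlstr\"om \cite{GJSW} proved that both problems are fixed-parameter tractable. Let $f(k)$ be the least number such that every Euler digraph without $k$ arc-disjoint cycles has a feedback arc set of size at most $f(k)$. Their algorithms turn a feedback arc set into a vertex ordering of small cutwidth and run a dynamic program along it. They bounded $f$ by the theorem of Reed {\em et al.} \cite{RRST}, which gives a non-elementary function. They asked whether $f$ is polynomial, and whether the two problems have polynomial kernels.

Galby, Sharma and van der Steenhoven \cite{GSS} recently answered the first question by showing that $f(k)=O(k^4)$ and $f(k)=\Omega(k\log k)$. With their bound, the dynamic program of \cite{GJSW} takes time $O^*(2^{O(k^5)})$, where $O^*$ hides factors polynomial in the input size. For general digraphs, Campos {\em et al.} \cite{CILNS} have announced a polynomial bound of very large degree.

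We bring the exponent down to $k^{1+o(1)}$.

\begin{theorem}\label{thm:dcpp}
The $k$-DCPP can be solved in time $O^*\big(2^{k(\log k)^{O(\log\log k)}}\big)$.
\end{theorem}

\begin{theorem}\label{thm:adcp}
The $k$-ADCP-{\sc Euler} can be solved in time $O^*\big(2^{k(\log k)^{O(\log\log k)}}\big)$.
\end{theorem}

The next result shows that the power of $k$ in the exponent is optimal, and settles the second question of \cite{GJSW}. It refers to the decision versions of the problems.

\begin{theorem}\label{thm:lower}
Neither the $k$-ADCP-{\sc Euler} nor the $k$-DCPP with unit weights can be solved in time $O^*(2^{o(k)})$, unless the Exponential Time Hypothesis fails. Neither has a polynomial kernel, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.
\end{theorem}

Most of our work goes into a structural theorem. For a directed multigraph $D$, let $\nu(D)$ be the maximum number of arc-disjoint cycles and $\tau(D)$ the minimum size of a feedback arc set. Let $\delta(S)$ be the set of arcs with exactly one end in a vertex set $S$. We call $D$ {\em balanced} if in-degree equals out-degree at every vertex. We call $D$ {\em $p$-separable} if for every set $Y$ of at least two vertices there is a set $S$ with $|\delta(S)|\le p$ and $|Y\cap S|,|Y\setminus S|\le 2|Y|/3$. By the {\em line graph} of $D$ we mean the undirected graph on $A(D)$ in which arcs with a common end are adjacent.

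\begin{theorem}\label{thm:width}
There is a constant $C$ such that the following holds for $g(k)=\lceil k\,2^{C(\log\log(k+3))^2}\rceil$. If $D$ is a balanced directed multigraph with $\nu(D)<k$, then
\begin{enumerate}
\item[(a)] the line graph of $D$ has treewidth less than $g(k)$;
\item[(b)] $D$ is $g(k)$-separable;
\item[(c)] $\tau(D)\le kg(k)$. In particular, $f(k)\le k^{2+o(1)}$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) fail for any function $g(k)=o(k\log k)$, as one sees from Euler orientations of 4-regular expanders of logarithmic girth \cite{Mor}.

To prove Theorem \ref{thm:width}, we show that a balanced digraph of out-degree at most two can be shrunk to $\tau\log^{O(1)}\tau$ vertices by splitting off, at the cost of a polylogarithmic factor in its treewidth. The closest earlier result we know is the treewidth sparsifier of Chekuri and Chuzhoy \cite{CC}, which has $t^4\log^{O(1)}t$ vertices for an undirected graph of treewidth $t$. Like them, we certify treewidth by the cut-matching game. The shrunken digraph has a smaller feedback arc set, so the step can be repeated.

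Theorem \ref{thm:width} does not by itself give Theorem \ref{thm:dcpp}, because the $k$ walks may cross a small cut of $G$ very many times. We therefore search for cuts that are small with respect to the unknown solution. For a non-negative integer circulation $x$ on $G$, let $G_x$ be the directed multigraph with $x(a)$ copies of each arc $a$. Given $k$, $c$ and $p$, call $x$ {\em feasible} if $1\le x(a)\le c$ for all $a$ and $\nu(G_x)\ge k$. Call $x$ {\em thin} if $G_x$ is $p$-separable and has out-degrees at most $2k$.

\begin{theorem}\label{thm:dp}
Suppose we are given a strongly connected, loopless, weighted directed multigraph $G$, integers $c$ and $p\ge k\ge2$, and a feedback vertex set $Z$ of $G$, where $p$ and $|Z|$ are bounded by a fixed polynomial in $k$. There is an algorithm that runs in time $O^*(2^{O(p\log^3k)})$ and returns either nothing, or a feasible circulation $x$ together with $k$ arc-disjoint cycles of $G_x$. If thin feasible circulations exist, it returns a circulation that is no heavier than any of them.
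\end{theorem}

Section \ref{sec:struct} proves Theorem \ref{thm:width}, and Section \ref{sec:dp} proves Theorem \ref{thm:dp}. We deduce Theorems \ref{thm:dcpp} and \ref{thm:adcp} in Section \ref{sec:main} and prove Theorem \ref{thm:lower} in Section \ref{sec:lower}. Section \ref{sec:dis} describes the gaps that remain.

Paths, walks and cycles are directed unless stated otherwise. Directed multigraphs may have loops, logarithms are binary, and $\tw(D)$ is the treewidth of the underlying graph of $D$. We use three elementary facts about a balanced $D$. Exactly half of the arcs of $\delta(S)$ leave $S$. Every out-degree is at most $\nu(D)$, since the arcs decompose into cycles. Finally, $\tw(D)\le2\tau(D)$: if $F$ is a feedback arc set, then an acyclic ordering of $D-F$ has cutwidth at most $2|F|$ in $D$ \cite{GJSW}.

\section{Structural Results}\label{sec:struct}

We begin with two tools. The first is the usual ball-growing argument \cite{Awe}.

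\begin{lemma}\label{lem:balls}
Let $h\ge1$ and $\rho=1/(24h)$. Among any $b\le2^h$ points of a metric space, not necessarily distinct, one can form disjoint classes such that every class has diameter at most $1/3$, points of different classes are more than $\rho$ apart, and at most $b/4$ points are in no class.
\end{lemma}
\begin{proof}
Pick a remaining point, and let $B_j$ be the set of remaining points within distance $j\rho$ of it. Take the least $j\ge0$ with $|B_{j+1}|\le\frac54|B_j|$. Since $(5/4)^4>2$, we have $j\le4h$. Make $B_j$ a class, remove $B_{j+1}$, and repeat.\qed
\end{proof}

The second is a form of the deferred acceptance procedure of Gale and Shapley \cite{GS}. Stable matchings were used to reroute paths by Conforti, Hassin and Ravi \cite{CHR}.

\begin{lemma}\label{lem:prefix}
Let $\cal W$ be a family of arc-disjoint non-empty paths, let $\cal Q$ be a family of paths that uses every arc at most $R$ times, and let $\ell\ge2R\ge2$. Given a non-empty prefix of each path of $\cal W$, let every path of $\cal Q$ that shares an arc with the prefixes put one mark on its first such arc and one on its last. The prefixes can be chosen so that each gets at most $2\ell$ marks, and each that is not a whole path of $\cal W$ gets at least $\ell$ marks.
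\end{lemma}
\begin{proof}
Start with the whole paths. While some prefix has at least $\ell$ marks on arcs other than its last, delete its last arc and recompute the marks. A mark moves only when its arc is deleted, so a shortened prefix keeps at least $\ell$ marks. At the end each prefix has fewer than $\ell$ marks before its last arc, and at most $2R$ on that arc.\qed
\end{proof}

A {\em network} is an acyclic directed multigraph in which every vertex is a {\em source} (in-degree 0, out-degree 1), a {\em sink} (in-degree 1, out-degree 0) or a {\em switch} (in-degree 2, out-degree 2). A {\em routing} is a partition of the arcs into source--sink paths. Equivalently, it chooses at every switch one of the two pairings of entering with leaving arcs. To {\em split off} a switch $v$ according to a pairing, we replace each pair $uv,vu'$ by an arc $uu'$ and delete $v$. A {\em reduction} of a network is obtained by splitting off some of its switches.

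The following lemma is the core of the paper.

\begin{lemma}\label{lem:sparse}
Let $N$ be a network with $w\ge1$ sources, let ${\cal P}_1,\dots,{\cal P}_R$ be routings of $N$, where $R\ge1$, and let $L=R+\log(w+1)$. Then $N$ has a reduction $N'$ with at most $wL^{O(1)}$ vertices such that, for every $S\subseteq V(N')$, at most $L^{O(1)}|\delta_{N'}(S)|$ of the $Rw$ paths of the routings have exactly one end in $S$.
\end{lemma}

Here is the idea. We move $w$ tokens through $N$, and their paths will define the reduction. The tokens carry labels, and tokens with close labels are well connected in the part of $N'$ built so far. A piece of a given path that joins two such tokens can be forgotten. A piece that joins tokens with distant labels is useful: if some token runs along it, we may average the two labels, and this increases their entropy. We shall make the tokens run along a good share of the useful pieces. As entropy is bounded, few pieces are ever created.

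\begin{proof}
{\bf Preparation.} Fix any routing $T$. Replace each ${\cal P}_c$ by a routing that joins the same source--sink pairs and differs from $T$ at as few switches as possible. No two of its paths meet at two such switches, since exchanging their subpaths between these switches would remove both differences and create no new one. So there are at most $\binom w2$ differences. Split off, according to $T$, every switch at which all routings agree with $T$. We may thus assume $|V(N)|\le Rw^2+2w$. Put
\[
h=1+\lceil\log|V(N)|\rceil,\qquad \rho=\frac1{24h},\qquad \ell=192hR,\qquad \lambda=\frac{5h\ell(h+1)}{\rho^2}.
\]
Then $h$, $1/\rho$, $\ell$ and $\lambda$ are integers bounded by $L^{O(1)}$.

\medskip\noindent{\bf Tokens and labels.} One token starts at each source. An arc is {\em free} until a token traverses it, and no arc is traversed twice. In one move a token traverses a non-empty path, called a {\em segment}. The moves of a token are grouped into {\em lives}: its first life begins at its source, and a new life begins after every $\lambda$ moves. There are at most $w+|A(N)|\le2^{h+1}$ lives.

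Each life $a$ has a {\em label} $\pi_a$. This is a probability distribution on the set of all lives, initially concentrated on $a$. Labels are compared in total variation distance. They change only by {\em mixing}, which replaces the labels of two lives, possibly already ended, by their average. A segment belongs to the life in which it is traversed. It also has a {\em stored label}, which never changes: the label of that life when the segment was created.

\medskip\noindent{\bf Pieces.} A {\em piece of colour $c$} is a subpath of a path of ${\cal P}_c$. Pieces of the same colour will always be arc-disjoint. An end of a piece may be {\em tagged} by a segment containing that vertex. When a piece is divided, its old ends keep their tags. A piece is {\em far} if both its ends are tagged and the two stored labels are more than $\rho$ apart. Eventually every given path will be divided into subpaths called {\em shortcuts}.

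\medskip\noindent{\bf The procedure.} Fix an acyclic ordering of $V(N)$. A call of our recursive procedure is given an interval $I$ of the ordering and a family of pieces. Let $H$ be the set of free arcs with tail in $I$. When the call starts, no arc with tail before $I$ is free, and the given pieces lie in $H$. The call, together with its recursive calls, traverses exactly the arcs of $H$. The first call is given $V(N)$ and all $Rw$ paths, untagged.

Let $b=\sum_v\max\{d_H^+(v)-d_H^-(v),0\}$. This is the least number of paths into which $H$ can be partitioned. The call does the following.

\begin{enumerate}
\item Choose a colour $c$ with the most far pieces. At every vertex, pair as many entering arcs of $H$ as possible with leaving arcs of $H$, in such a way that consecutive arcs of each piece of colour $c$ are paired. This partitions $H$ into $b$ paths, called {\em wires}, and every piece of colour $c$ lies within one wire.

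At a non-sink $v\in I$, the number of tokens equals the number of free leaving arcs minus the number of free entering arcs, which is $d_H^+(v)-d_H^-(v)$. So we can give every wire its own token, standing at its first vertex.

\item Apply Lemma \ref{lem:balls} to the labels of the current lives of these $b$ tokens. This divides the wires into classes and at most $b/4$ {\em idle} wires.

\item Treat the classes one after another. Apply Lemma \ref{lem:prefix} to the wires of the class and the current pieces of the call. The prefixes become segments, and the tokens traverse them.

Every current piece that shares an arc with these segments is {\em hit}, as follows. Let $u$ be the tail of its first shared arc and $v$ the head of its last. Its subpath from $u$ to $v$ becomes a shortcut. The piece is replaced by its part up to $u$ and its part from $v$ on, either of which may have no arcs. The new ends at $u$ and $v$, both of these parts and of the shortcut, are tagged by the segments containing the first and the last shared arc, respectively.

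\item Call a resulting piece {\em inner} if both its tags were assigned in Step 3 of this call. Its tags come from different classes, so it is far. A {\em link} is either an inner piece without arcs, or a far piece of colour $c$ that was given to the call and is contained in a segment. For each link in turn, consider the lives of its two tags. If their current labels are more than $\rho$ apart, mix them.

\item Discard the pieces without arcs. Every piece that has two tags but is not far becomes a shortcut. The remaining pieces use only free arcs. If $|I|>1$, divide $I$ into a first half $I_1$ and a second half $I_2$. Cut in two every piece that has arcs with tails in both halves, leaving the new ends untagged. Call the procedure on $I_1$ and then on $I_2$, each with its pieces.
\end{enumerate}

If $|I|=1$, then $b\le2$, no wire is idle, and every wire is a single arc. So all of $H$ is traversed and no piece remains. Hence the procedure is well defined, and it has at most $h$ levels of recursion.

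\medskip\noindent{\bf Counting.} Over the whole run, let $B\ge w$ be the sum of the values $b$. Let $X$ be the number of hits, $\Lambda$ the number of links, and $P$ the number of pieces given to calls.

In one call, let $b'\le b$ be the number of wires that are idle or only partly traversed. After Step 3 the free arcs of $H$ form $b'$ paths. So each of the two recursive calls has at most $b'$ wires. Also at most $b'$ free arcs go from $I_1$ to $I_2$, so at most $b'$ pieces of each colour are cut in Step 5. There are $2X$ marks in total, and a partly traversed wire has at least $\ell$ of them. Thus $B\le w+2(B/4+2X/\ell)$, that is,
\begin{equation}\label{eq:B}
B\le2w+8X/\ell .
\end{equation}

Let $\varphi$ be the largest number of far pieces of one colour given to a call. Let $\varphi_1,\varphi_2$ be the same numbers for its recursive calls, or zero if there are none. Consider the $\varphi$ far pieces of colour $c$, each of which lies within one wire. Those contained in a segment are links. At most one per wire lies partly in a segment. The others are not hit, and all but at most $b$ of them are passed on unchanged. Hence
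\[
\varphi\le(\text{number of links of the call})+2b+\varphi_1+\varphi_2 .
\]
It follows that the calls of any one level are given at most $R(\Lambda+2B)$ far pieces. Every other piece given to a call has an untagged end, and at most $2Rw+2RB\le4RB$ untagged ends are ever created. Therefore $P\le hR(\Lambda+6B)$.

If a given piece and its parts are hit $s\ge1$ times in a call, they leave $s-1$ inner pieces. Each inner piece is a link, or supplies at least one piece to a recursive call. So
\begin{equation}\label{eq:X}
X\le P+(\Lambda+P)\le3hR\Lambda+12hRB .
\end{equation}
By (\ref{eq:B}), (\ref{eq:X}) and the choice of $\ell$,
\begin{equation}\label{eq:BL}
B\le4w+\Lambda/4 .
\end{equation}

Next let $M$ be the number of mixings. The two ends of a link are discarded in Step 5, so every segment tags at most $2\ell$ links. Suppose a link causes no mixing. The link is far, so the life of one of its tags was mixed after that segment was created. The call that created the segment is still running, and so was running at that mixing. Charge the link to that mixing. At any moment at most $h$ calls are running, and each has created at most one segment of any given life. So a mixing is charged at most $2\cdot h\cdot2\ell$ times, and $\Lambda\le5h\ell M$.

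When labels $\pi,\pi'$ are replaced by their average $\mu$, the sum of their entropies grows by $D_{\rm KL}(\pi\|\mu)+D_{\rm KL}(\pi'\|\mu)$. By Pinsker's inequality this is at least $\rho^2$. There are at most $w+B/\lambda$ lives, and each label has entropy at most $h+1$. Hence
\[
\Lambda\le5h\ell\,(h+1)\rho^{-2}(w+B/\lambda)=\lambda w+B .
\]
With (\ref{eq:BL}) this gives $B\le\lambda w$ and $\Lambda\le2\lambda w$. By (\ref{eq:X}), also $X\le wL^{O(1)}$.

\medskip\noindent{\bf The reduction.} The paths of the tokens form a routing of $N$. Keep the sources, the sinks, the ends of segments, and the vertices $u,v$ of all hits. Split off all other switches according to this routing. The resulting network $N'$ has at most $2w+B+2X\le wL^{O(1)}$ vertices, and it has the following properties.
\begin{itemize}
\item The lives are arc-disjoint paths of $N'$, possibly without arcs.
\item The links are arc-disjoint paths of $N'$, possibly without arcs. The ends of a link lie on the lives of its tags. Each life takes part in at most $\Delta=2\ell\lambda$ links.
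\item Each given path is a concatenation of shortcuts. The ends of a shortcut are vertices of $N'$, and lie on two tags whose stored labels are at most $1/3$ apart. A mark accounts for at most two ends of shortcuts, one in Step 3 and one in Step 5. So each life tags at most $2\Delta$ shortcuts.
\end{itemize}

\noindent{\bf Cuts.} Let $S\subseteq V(N')$ and $\beta=|\delta_{N'}(S)|$. For a life $a$, put $\chi(a)=1$ if its first vertex is in $S$, and $\chi(a)=0$ otherwise. Call $a$ {\em split} if it contains an arc of $\delta_{N'}(S)$. At most $\beta$ lives are split. A link between lives with different values of $\chi$ contains an arc of $\delta_{N'}(S)$ or involves a split life. So there are at most $\beta+\Delta\beta\le2\Delta\beta$ such links.

Follow the numbers $y_a=\sum_{a'}\pi_a(a')\chi(a')\in[0,1]$ through the run. Initially $y_a=\chi(a)$. The sum $\sum_a|y_a-\chi(a)|$ is unchanged when two lives with the same value of $\chi$ are mixed, and grows by at most 1 at any other mixing. Thus, at the end,
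\[
\sum_a y_a(1-y_a)\le\sum_a|y_a-\chi(a)|\le2\Delta\beta .
\]
The left-hand side starts at zero, and each mixing increases it by the sum of the squares of the two changes. Say that $a$ {\em drifts} if $|y_a-\chi(a)|\ge1/3$ at some time. As $y_a$ changes at most $\Delta$ times, the squares of its changes then sum to at least $1/(9\Delta)$. So at most $18\Delta^2\beta$ lives drift, and at most $19\Delta^2\beta$ lives drift or are split.

A given path with exactly one end in $S$ contains a shortcut with exactly one end in $S$. One of the lives of its tags drifts or is split. Indeed, otherwise these lives have different values of $\chi$, and the means of $\chi$ under the two stored labels differ by more than $1/3$, which is impossible. Hence there are at most $2\Delta\cdot19\Delta^2\beta\le L^{O(1)}\beta$ such paths.\qed
\end{proof}

To pass from cuts to treewidth we need two known results. First, a graph of treewidth $t$ has a {\em well-linked} set $U$ of at least $t/4$ vertices: any two disjoint subsets of $U$ of the same size $s$ are joined by $s$ vertex-disjoint undirected paths \cite{Reed}. The second is the theorem of Khandekar, Rao and Vazirani \cite{KRV} on the cut-matching game. Let $|U|\ge2$ be even, and suppose that for every partition of $U$ into two equal halves a perfect matching between the halves is prescribed. Then some $O(\log^2|U|)$ of these matchings, with repetitions allowed, form a multigraph in which every $S\subseteq U$ is left by $\Omega(\min\{|S|,|U\setminus S|\})$ edges.

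\begin{lemma}\label{lem:round}
Let $D$ be balanced with out-degrees at most 2, and let $\tau=\tau(D)$. There is a balanced $D'$ with out-degrees at most 2 and $\nu(D')\le\nu(D)$ such that
\[
|V(D')|\le(\tau+1)\log^{O(1)}(\tau+4),\qquad \tw(D')+1\ge\frac{\tw(D)+1}{\log^{O(1)}(\tau+4)} .
\]
\end{lemma}
\begin{proof}
Let $t=\tw(D)\le2\tau$. If $t<40$, let $D'$ be a single vertex. Otherwise take a well-linked set $U$ of even size with $t/5\le|U|\le t$.

Let $U_1,U_2\subseteq U$ be disjoint and of size $s$. For every vertex set $S$ we have $|U_1\setminus S|+|\delta(S)|+|U_2\cap S|\ge s$, and half of the arcs of $\delta(S)$ leave $S$. By the max-flow min-cut theorem, there are at least $s/2$ arc-disjoint paths from $U_1$ to $U_2$ with distinct ends. Repeating this on the unmatched vertices, we realise a perfect matching between any two complementary halves of $U$ by $O(\log t)$ families of arc-disjoint paths. By \cite{KRV}, there are therefore $R=O(\log^3t)$ families of arc-disjoint paths with ends in $U$ such that, for every $S$, the number of these paths with exactly one end in $S$ is $\Omega(\min\{|U\cap S|,|U\setminus S|\})$.

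Let $Z$ consist of $U$ and the tails of a minimum feedback arc set. Replace each vertex of $Z$ by one source for every leaving arc and one sink for every entering arc. Suppress the vertices of in- and out-degree 1, and delete isolated vertices. This gives a network $N$ with at most $2|Z|\le6\tau$ sources. Each of our families breaks into arc-disjoint source--sink paths, which we extend to a routing. Apply Lemma \ref{lem:sparse}, and obtain $D'$ from $N'$ by merging the sources and sinks back into the vertices of $Z$.

Clearly $D'$ is balanced and has the stated size and degrees. Its arcs correspond to arc-disjoint trails of $D$, so $\nu(D')\le\nu(D)$. If one of our paths has exactly one end in $S\subseteq V(D')$, then so does one of the source--sink paths into which it breaks. Hence
\[
|\delta_{D'}(S)|\ge\min\{|U\cap S|,|U\setminus S|\}/\log^{O(1)}(\tau+4).
\]
On the other hand, we can delete at most $\tw(D')+1$ vertices from $D'$ so that no component contains more than half of $U$. Grouping the components and the deleted vertices gives a set $S$ with $|U\cap S|,|U\setminus S|\ge|U|/3$ and $|\delta_{D'}(S)|\le4(\tw(D')+1)$. The bound on $\tw(D')$ follows.\qed
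\end{proof}

Let $\tau^*(D)$ be the least total length of an assignment of non-negative arc lengths under which every cycle has length at least 1. Seymour's theorem \cite{Sey} implies that $\tau(D)=O(\tau^*(D)\log^2(\tau^*(D)+2))$. We combine it with the greedy removal of short cycles, in the spirit of Krivelevich {\em et al.} \cite{KNSVY}.

\begin{lemma}\label{lem:fas}
If $D$ has $m\ge2$ arcs and $\nu(D)<k$, then $\tau(D)=O(\sqrt{km}\log^2m)$.
\end{lemma}
\begin{proof}
Let $r=\sqrt{m/k}$. Delete cycles with at most $r$ arcs for as long as possible. This deletes at most $kr=\sqrt{km}$ arcs. Giving each remaining arc length $1/r$ shows that the rest has $\tau^*\le\sqrt{km}$. It also has $\tau^*\le m$. Now apply Seymour's theorem.\qed
\end{proof}

We can now prove the structural theorem. We use the standard fact that a family of subtrees of a tree either has $k$ disjoint members or is met by a set of at most $k-1$ nodes.

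\begin{proof}[of Theorem \ref{thm:width}]
Replace each vertex of $D$ of out-degree $d\ge2$ by $d$ paths on the two-element subsets of $\{1,\dots,d\}$, where path $i$ visits the sets $\{i,j\}$ in increasing order of $j$. Attach the $i$th entering arc to the start of path $i$, and the $i$th leaving arc to its end. Regard any other vertex as a path with one vertex. The result $D_0$ is balanced and has out-degrees at most 2. Each gadget is acyclic, because $i+j$ increases along its arcs. So $\nu(D_0)<k$.

We bound $t=\tw(D_0)$, and may assume that $t\ge k$ and that $t$ exceeds a large constant. In a tree decomposition of $D_0$ of width $t$, the bags meeting a cycle form a subtree. So some $k-1$ bags meet all cycles, and $\tau(D_0)\le2k(t+1)\le t^3$.

Obtain $D_{i+1}$ from $D_i$ by Lemma \ref{lem:round}, and write $\tau_i=\tau(D_i)$. By Lemmas \ref{lem:round} and \ref{lem:fas} there is $q=\log^{O(1)}t$, $q\ge1$, such that whenever $\tau_i\le t^3$,
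\[
\tw(D_{i+1})+1\ge(\tw(D_i)+1)/q\qquad\text{and}\qquad\tau_{i+1}\le q\sqrt{k\tau_i}.
\]
As $t$ is large, $q\sqrt{kt^3}\le t^3$, so these inequalities hold for all $i$. By induction $\tau_i\le kq^2t^{3/2^i}$. For $j=\lceil\log\log t\rceil$ we get $\tau_j\le8kq^2$, and therefore
\[
t+1\le q^j(2\tau_j+1)\le17kq^{j+2}\le k\,2^{O((\log\log t)^2)} .
\]
This implies first that $t=O(k^2)$, and then that $4(t+1)\le g(k)$ for a suitable $C$.

(a) For an arc $a$ of $D$, let $V_a$ be the vertex set of the gadget paths to which it is attached. Each $V_a$ is connected in $D_0$. Arcs with a common end have intersecting sets, and every vertex of $D_0$ is in at most four sets. Replace each bag of the decomposition of $D_0$ by the set of arcs $a$ for which $V_a$ meets the bag. This is a tree decomposition of the line graph of $D$ with bags of size at most $4(t+1)\le g(k)$.

(b) The arcs at a vertex of $D$ form a clique of the line graph, and so lie in one bag. By duplicating bags, we may assume that the tree has maximum degree at most 3 and that every vertex of $D$ has its own leaf, whose bag contains all its arcs. Some edge of the tree has at most $2|Y|/3$ of the leaves of $Y$ on either side. Let $S$ be the set of vertices whose leaves are on one side. Then $\delta(S)$ is contained in the bag at either end of this edge.

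(c) The bags containing an arc of a given cycle form a subtree, and disjoint subtrees come from arc-disjoint cycles. So the union of some $k-1$ bags is a feedback arc set.\qed
\end{proof}

\section{Proof of Theorem \ref{thm:dp}}\label{sec:dp}

Observe that $\nu(G_x)\ge k$ if and only if $x=x_1+\dots+x_k$ for non-zero, non-negative integer circulations $x_i$. Given the $x_i$, we obtain the cycles by taking one from each. As in \cite{GJSW}, we look for such a sum by dynamic programming. Put $z=|Z|+2$ and $P=p(2\lceil\log z\rceil+4)$.

A {\em partial solution} on $S\subseteq V(G)$ assigns non-negative integers $x_1(a),\dots,x_k(a)$ to every arc $a$ with an end in $S$. We require that their sum $x(a)$ lies between 1 and $c$, that every $x_i$ is conserved at each vertex of $S$, and that $x(\delta(S))\le P$. Its weight is the sum of $\omega(a)x(a)$ over the arcs with tail in $S$. Its {\em type} consists of its values on $\delta(S)$ and the set of indices $i$ with $x_i\ne0$. Partial solutions exist only if $|\delta(S)|\le P$, so there are at most $(Pk+1)^P2^k=2^{O(P\log P)}$ types.

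A {\em table} for $S$ holds at most one partial solution of each type. For a single vertex we list all partial solutions. To {\em join} tables for disjoint sets $S_1$ and $S_2$, we combine every two entries that agree on the arcs between $S_1$ and $S_2$. We discard the combinations with $x(\delta(S_1\cup S_2))>P$, and keep a lightest one of each type. A join takes time $O^*(2^{O(P\log P)})$.

It remains to decide which sets to join. Suppose $|S\cap Z|\ge2$. A partition $(S_1,S_2)$ of $S$ is {\em regular} if, for $j=1,2$,
\begin{enumerate}
\item[(i)] $|S_j\cap Z|\le\frac23|S\cap Z|$;
\item[(ii)] $|\delta_G(S_j)|\le P$;
\item[(iii)] no vertex of $S_j\setminus Z$ has all its in-neighbours in $S_{3-j}$.
\end{enumerate}
The next two lemmas show that regular partitions are few, and that they suffice.

\begin{lemma}\label{lem:few}
The set $S$ has at most $z^{O(P)}$ regular partitions, and they can be listed in time $O^*(z^{O(P)})$.
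\end{lemma}
\begin{proof}
Order $Z$ by first visits in a walk around a spanning tree of the underlying graph of $G$. By (ii), membership in $S_1$ changes at most $2P$ times along this order. So there are $z^{O(P)}$ choices for $S_1\cap Z$.

For each choice, go through $S\setminus Z$ in an acyclic ordering. When we reach $v$, all its in-neighbours in $S$ have been placed. If all its in-neighbours lie in $S_1$, or all lie in $S_2$, then (iii) determines the place of $v$. Otherwise we branch, and in either branch $v$ is the head of an arc of $\delta(S_1)\cup\delta(S_2)$. By (ii), we may abandon the search after more than $2P$ branchings. So each choice leads to at most $4^P$ candidates.\qed
\end{proof}

\begin{lemma}\label{lem:regular}
Let $x$ be thin and feasible, let $|S\cap Z|\ge2$, and let $x(\delta(S))\le P-p$. Then $S$ has a regular partition with $x(\delta(S_j))\le x(\delta(S))+p$ for $j=1,2$.
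\end{lemma}
\begin{proof}
Since $G_x$ is $p$-separable, some partition of $S$ satisfies (i) and has at most $p$ arcs of $G_x$ between its parts. Go through $S\setminus Z$ in an acyclic ordering. Whenever all in-neighbours of a vertex lie in the other part, move the vertex there. Since $G_x$ is balanced, a move does not increase the number of arcs of $G_x$ between the parts. No vertex of $Z$ moves, and no move affects the in-neighbours of an earlier vertex. So (i) and (iii) hold at the end. Finally, $|\delta_G(S_j)|\le x(\delta(S_j))\le x(\delta(S))+p\le P$, as $x\ge1$.\qed
\end{proof}

\begin{proof}[of Theorem \ref{thm:dp}]
We compute a table for $S$ recursively, starting with $S=V(G)$. If $|S\cap Z|\ge2$, then for every regular partition we compute tables for the two parts and join them. Over all partitions we keep a lightest entry of each type. If $|S\cap Z|\le1$, we list the vertex of $S\cap Z$ first, if there is one, and then the rest of $S$ in an acyclic ordering. We join the tables of single vertices in this order.

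We return the entry of the table for $V(G)$ in which all $x_i$ are non-zero, if there is one. Its sum is feasible. The recursion has depth at most $\log_{3/2}z\le2\log z$. By Lemma \ref{lem:few}, the running time is
\[
O^*\big(z^{O(P\log z)}\,2^{O(P\log P)}\big)=O^*\big(2^{O(p\log^3k)}\big).
\]

Let $x=x_1+\dots+x_k$ be thin and feasible, with all $x_i\ne0$, and follow the partitions given by Lemma \ref{lem:regular}. A set $S$ at depth $d$ has $x(\delta(S))\le dp\le P-4p$. Suppose $|S\cap Z|\le1$, and let $S'$ be an initial part of its ordering. Every arc entering $S'$ enters $S$ or has its head in $S\cap Z$. Since $G_x$ is balanced, $x(\delta(S'))\le x(\delta(S))+4k\le P$. For a single vertex $v$ we have $x(\delta(\{v\}))\le4k\le P$.

So $(x_1,\dots,x_k)$ restricts to a partial solution on each of these sets. By induction, each of their tables has an entry of the same type that is no heavier. For $S=V(G)$ this is the claim.\qed
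\end{proof}

\section{Proofs of Theorems \ref{thm:dcpp} and \ref{thm:adcp}}\label{sec:main}

Both problems are solvable in polynomial time for $k=1$, so let $k\ge2$. Even {\em et al.} \cite{ENSS} gave a polynomial-time algorithm that finds a feedback arc set of size $O(\tau\log^2(\tau+2))$. By Theorem \ref{thm:width}(c), there is therefore a polynomial $Q$ with the following property. In any balanced $D$ with $\nu(D)\le k$, the tails of the arcs found form a feedback vertex set of size at most $Q(k)$.

\begin{proof}[of Theorem \ref{thm:adcp}]
We allow $D$ to have parallel arcs. Fix an Euler tour. As long as it visits some vertex more than once, move the two arcs of one such visit to a new vertex. This gives a sequence $D=D_0,D_1,\dots,D_r$ of Euler directed multigraphs, where $r\le|A(D)|$ and $D_r$ is a cycle. Arc-disjoint cycles of any $D_i$ yield as many arc-disjoint cycles of $D$.

One step decreases $\nu$ by at most one. Indeed, take a maximum family of arc-disjoint cycles; it covers all arcs. If the two moved arcs lie on one of its cycles, that cycle survives. If they lie on two, the union of these two stays balanced and so contains a cycle. Hence, if $\nu(D)\ge k$, then $\nu(D_i)=k$ for some $i$.

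For each $D_i$, compute a feedback vertex set as above, and skip $D_i$ if it has more than $Q(k)$ vertices. Otherwise apply Theorem \ref{thm:dp} with zero weights, $c=1$ and $p=g(k+1)$. Any output gives $k$ arc-disjoint cycles of $D$. Conversely, if $\nu(D_i)=k$, then $D_i$ is not skipped. The all-one circulation on it is feasible, and it is thin by Theorem \ref{thm:width}(b). So the cycles are found. The running time is $O^*(2^{O(g(k+1)\log^3k)})$, as required.\qed
\end{proof}

\begin{proof}[of Theorem \ref{thm:dcpp}]
We may assume that $G$ is strongly connected and has an arc, as otherwise there is no solution. The arc multiplicities of a solution form an integer circulation $x\ge1$ with $\nu(G_x)\ge k$. Conversely, given such an $x$ and $k$ arc-disjoint cycles of $G_x$, we attach each component of the remaining arcs to a cycle that it meets, and obtain $k$ closed walks \cite{GJSW}. So we seek a lightest such $x$.

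Compute a lightest integer circulation $x^0\ge1$ \cite{EJ}. We may assume that the arcs with $x^0(a)\ge2$ contain no cycle. Then $x^0-1$ decomposes into at most $|A|$ paths, so $G_{x^0}$ has polynomial size. Apply Theorem \ref{thm:adcp} to $G_{x^0}$. If it finds $k$ cycles, we are done.

Otherwise $\nu(G_{x^0})<k$, and we find a feedback vertex set of $G$ of size at most $Q(k)$. Let $x$ be an optimal circulation for the $k$-DCPP that minimises $\sum_a|x(a)-x^0(a)|$. We use an exchange argument like the one that bounds multiplicities in \cite{GJSW}. Since $x\ne x^0$, there is a non-zero circulation $y$ with values in $\{-1,0,1\}$ whose non-zero entries have the same signs as those of $x-x^0$. On every arc, both $x^0+y$ and $x'=x-y$ lie between $x^0$ and $x$, so both are at least 1. By the optimality of $x^0$, the weight of $y$ is non-negative. Thus $x'$ is no heavier than $x$ and is closer to $x^0$. It follows that $\nu(G_{x'})<k$.

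So $G_{x'}$ has out-degrees less than $k$, and it is $g(k)$-separable by Theorem \ref{thm:width}(b). Moreover $x\le x'+1\le2x'$. Hence $x$ is thin and feasible for $c=2k$ and $p=2g(k)$. Theorem \ref{thm:dp} now finds an optimal solution within the stated time.\qed
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

A {\em linkage instance} is an acyclic directed multigraph $H$ with $m\ge1$ pairs $(s_i,t_i)$ of distinct vertices. It is {\em positive} if there are arc-disjoint paths from $s_i$ to $t_i$, one for each pair. Let $H^*$ be $H$ together with the arcs $t_is_i$, and define the {\em excess}
\[
\ex(H)=\sum_v\max\{d^+_{H^*}(v)-d^-_{H^*}(v),0\}.
\]

\begin{lemma}\label{lem:close}
A linkage instance can be transformed in polynomial time into an equivalent instance of either problem of Theorem \ref{thm:lower}, with $k=m+\ex(H)$.
\end{lemma}
\begin{proof}
Balance $H^*$ by adding a vertex $z$ with $\ex(H)$ entering and $\ex(H)$ leaving arcs. Every cycle uses an arc $t_is_i$ or an arc leaving $z$, and there are $k$ such arcs. So each of $k$ arc-disjoint cycles uses exactly one of them, and the cycles through the arcs $t_is_i$ give the required paths. Conversely, the paths close up to $m$ cycles. What remains is balanced and $z$ has out-degree $\ex(H)$ in it, so it contains $\ex(H)$ further cycles.

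Identify one vertex from each component into a single vertex, and subdivide every arc. This gives an Euler digraph $D$ with the same value of $\nu$. With unit weights, the $k$-DCPP on $D$ has a solution of weight $|A(D)|$ exactly when $\nu(D)\ge k$.\qed
\end{proof}

The next lemma combines two instances while paying for the excess of only one.

\begin{lemma}\label{lem:or}
Given linkage instances $H_1,H_2$ with $m$ pairs each, we can add $O(m)$ vertices and $O(m)+\min\{\ex(H_1),\ex(H_2)\}$ arcs to their disjoint union to obtain a linkage instance $H$ with $m+3$ pairs, such that $H$ is positive if and only if $H_1$ or $H_2$ is, and
\[
\ex(H)\le\max\{\ex(H_1),\ex(H_2)\}+O(m).
\]
\end{lemma}
\begin{proof}
Let $(s_i^j,t_i^j)$, $1\le i\le m$, be the pairs of $H_j$. The pairs of $H$ consist of new vertices, and are $(u,u')$, $(v,v')$ and $(s_i,t_i)$ for $0\le i\le m$. For $j=1,2$ and $0\le i\le m$, create disjoint arcs $a_i^j$ and $b_i^j$ on further new vertices. Write $\alpha\to\beta$ for a new arc from the head of $\alpha$ to the tail of $\beta$, where a vertex is its own head and tail. For $j=1,2$ add
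\begin{align*}
&u\to a_1^j\to\dots\to a_m^j\to a_0^j\to u', &&v\to b_0^j\to b_1^j\to\dots\to b_m^j\to v',\\
&s_i\to a_i^j\to s_i^j\quad(1\le i\le m), &&t_i^j\to b_i^j\to t_i\quad(1\le i\le m),\\
&s_0\to a_0^j\to b_0^j\to t_0 .
\end{align*}
Each vertex of $H_j$ now has the same degrees as in $H_j^*$. Add $\min\{\ex(H_1),\ex(H_2)\}$ more arcs one at a time, each from a vertex of $H_1$ whose in-degree exceeds its out-degree to a vertex of $H_2$ whose out-degree exceeds its in-degree. Each lowers the excess by one, which gives the stated bound. The result is acyclic, and no path leaves $H_1$ or $H_2$ and later returns to it.

Suppose $H_j$ is positive. Route each pair $(s_i,t_i)$ through $a_i^j$ and $b_i^j$, using the solution of $H_j$ when $i\ge1$. Route $(u,u')$ and $(v,v')$ through the arcs with superscript $3-j$. So $H$ is positive.

Conversely, take a solution of $H$. The path from $s_0$ to $t_0$ uses $a_0^j$ and $b_0^j$ for some $j$. Hence the path from $u$ uses all arcs $a_i^{3-j}$, and the path from $v$ uses all arcs $b_i^{3-j}$. So for every $i$, the path from $s_i$ uses $a_i^j$ and $b_i^j$. Let $i\ge1$. All other arcs $a_{i'}^j$ and $b_{i'}^j$ belong to other paths, so this path goes from $a_i^j$ to $s_i^j$ and reaches $b_i^j$ from $t_i^j$. In between it stays in $H_j$. Thus $H_j$ is positive.\qed
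\end{proof}

\begin{proof}[of Theorem \ref{thm:lower}]
We turn a 3-CNF formula into a linkage instance in the manner of Even, Itai and Shamir \cite{EIS}. Each variable gets a pair, joined by two internally disjoint paths, one for each of its literals. The path of a literal contains a private arc for each occurrence of that literal, and these arcs are vertex-disjoint and avoid the ends of the path. Each clause gets a pair $(s,t)$, with arcs from $s$ to the tails of its private arcs and from their heads to $t$.

In a solution each variable uses the whole path of one literal, which we declare false. Each clause uses one of its private arcs, so it contains a true literal. The converse is immediate. So the instance is positive exactly when the formula is satisfiable. For a formula with $\sigma$ clauses and no unused variable, the instance has $O(\sigma)$ pairs and excess $O(\sigma)$. Lemma \ref{lem:close} then gives $k=O(\sigma)$. Under the Exponential Time Hypothesis, 3-SAT cannot be solved in time $O^*(2^{o(\sigma)})$ \cite{IPZ}. This proves the first claim.

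For the second, take any number of formulas with $\sigma$ clauses each and equally many variables. Repeat one of them until their number is a power of two, say $2^r$. Combine their linkage instances by Lemma \ref{lem:or} along a complete binary tree, a scheme also used by Bodlaender, Thomass\'e and Yeo \cite{BTY}. In polynomial time we obtain an instance that is positive exactly when some formula is satisfiable. It has $O(\sigma+r)$ pairs and excess $O((\sigma+r)^2)$, so Lemma \ref{lem:close} gives $k=O((\sigma+r)^2)$.

This is an OR-cross-composition from 3-SAT: the parameter is polynomial in the largest input size plus the logarithm of the number of inputs. By Bodlaender, Jansen and Kratsch \cite{BJK}, such a composition from an NP-hard problem excludes a polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.\qed
\end{proof}

\section{Discussions}\label{sec:dis}

Our bounds determine the power of $k$ in the exponent of the running time and in Theorem \ref{thm:width}(a), but not the lower-order factors. We could not decide whether $g(k)=O(k\log k)$ is possible, nor whether the two problems can be solved in time $O^*(2^{O(k\log k)})$. The factor $(\log k)^{O(\log\log k)}$ arises because Lemma \ref{lem:round} is applied about $\log\log k$ times.

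For feedback arc sets the gap is larger: $f(k)$ lies between $\Omega(k\log k)$ \cite{GSS} and $k^{2+o(1)}$. A near-linear upper bound would have consequences beyond Euler digraphs. Let $H$ be any connected digraph with $m$ arcs and at least one cycle. Arrange $m$ copies of $H$ in a ring, and balance them by adding at most $m$ arcs from each copy to the next. The result has $\tau\ge m\tau(H)$ and $\nu\le m\nu(H)+m$. So $f(k)\le k^{1+o(1)}$ would imply $\tau(H)\le\nu(H)\,m^{o(1)}$ for every digraph $H$. We know of no such bound.

Kundu {\em et al.} \cite{KLPRSZ} recently showed that {\sc Directed Feedback Vertex Set} has no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, and moreover that it is WK[1]-hard. Our composition says nothing about Turing kernels. Are the $k$-DCPP and the $k$-ADCP-{\sc Euler} also WK[1]-hard?

\begin{thebibliography}{99}
\bibitem{Awe} B. Awerbuch, Complexity of network synchronization. J. ACM 32 (1985) 804--823.
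\bibitem{BJK} H.L. Bodlaender, B.M.P. Jansen and S. Kratsch, Kernelization lower bounds by cross-composition. SIAM J. Discrete Math. 28 (2014) 277--305.
\bibitem{BTY} H.L. Bodlaender, S. Thomass\'e and A. Yeo, Kernel bounds for disjoint cycles and disjoint paths. Theor. Comput. Sci. 412 (2011) 4570--4578.
\bibitem{CILNS} V. Campos, A. Ibiapina, R. Lopes, R. Nogueira and I. Sau, Toward a human-friendly proof of a polynomial bound for the Directed Grid Theorem. arXiv:2611.34710 (2026).
\bibitem{CC} C. Chekuri and J. Chuzhoy, Degree-3 treewidth sparsifiers. Proc. SODA 2015; arXiv:1410.1016.
\bibitem{CHR} M. Conforti, R. Hassin and R. Ravi, Reconstructing edge-disjoint flow paths. Oper. Res. Lett. 31 (2003) 273--276.
\bibitem{EJ} J. Edmonds and E.L. Johnson, Matching, Euler tours and the Chinese postman. Math. Program. 5 (1973) 88--124.
\bibitem{ENSS} G. Even, J. Naor, B. Schieber and M. Sudan, Approximating minimum feedback sets and multicuts in directed graphs. Algorithmica 20 (1998) 151--174.
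\bibitem{EIS} S. Even, A. Itai and A. Shamir, On the complexity of timetable and multicommodity flow problems. SIAM J. Comput. 5 (1976) 691--703.
\bibitem{GSS} E. Galby, R. Sharma and B. van der Steenhoven, A polynomial Erd\H{o}s--P\'osa bound for Eulerian digraphs. arXiv:2611.06250 (2026).
\bibitem{GS} D. Gale and L.S. Shapley, College admissions and the stability of marriage. Amer. Math. Monthly 69 (1962) 9--15.
\bibitem{GJSW} G. Gutin, M. Jones, B. Sheng and M. Wahlstr\"om, Parameterized directed $k$-Chinese postman problem and $k$ arc-disjoint cycles problem on Euler digraphs. arXiv:1402.2137 (2014).
\bibitem{GMY} G. Gutin, G. Muciaccia and A. Yeo, Parameterized complexity of $k$-Chinese postman problem. Theor. Comput. Sci. 513 (2013) 124--128.
\bibitem{IPZ} R. Impagliazzo, R. Paturi and F. Zane, Which problems have strongly exponential complexity? J. Comput. Syst. Sci. 63 (2001) 512--530.
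\bibitem{KKOV} R. Khandekar, S. Khot, L. Orecchia and N.K. Vishnoi, On a cut-matching game for the sparsest cut problem. Tech. Rep. UCB/EECS-2007-177, UC Berkeley (2007).
\bibitem{KRV} R. Khandekar, S. Rao and U. Vazirani, Graph partitioning using single commodity flows. J. ACM 56 (2009), Article 19.
\bibitem{KNSVY} M. Krivelevich, Z. Nutov, M.R. Salavatipour, J. Verstra\"ete and R. Yuster, Approximation algorithms and hardness results for cycle packing problems. ACM Trans. Algorithms 3 (2007), Article 48.
\bibitem{KLPRSZ} M. Kundu, D. Lokshtanov, F. Panolan, M.S. Ramanujan, S. Saurabh and M. Zehavi, Directed Feedback Vertex Set has no polynomial kernel. arXiv:2612.15451 (2026).
\bibitem{Mor} M. Morgenstern, Existence and explicit constructions of $q+1$ regular Ramanujan graphs for every prime power $q$. J. Combin. Theory Ser. B 62 (1994) 44--62.
\bibitem{Reed} B. Reed, Tree width and tangles: a new connectivity measure and some applications. In Surveys in Combinatorics 1997, Cambridge Univ. Press, 87--162.
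\bibitem{RRST} B. Reed, N. Robertson, P.D. Seymour and R. Thomas, Packing directed circuits. Combinatorica 16 (1996) 535--554.
\bibitem{Sey} P.D. Seymour, Packing directed circuits fractionally. Combinatorica 15 (1995) 281--288.
\end{thebibliography}

\noindent{\bf Acknowledgement} The averaging of labels in Lemma \ref{lem:sparse} is modelled on the cut-matching game \cite{KRV}. The use of entropy as a potential in that game is due to Khandekar, Khot, Orecchia and Vishnoi \cite{KKOV}.

\end{document}
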